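\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introThm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\spc}{sp}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title{Perfect loops and Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fX$ be a proper scheme over the integers of a local field, with no rational curves in its geometric special fibre. Ivanov proved that the perfect loop space of the generic fibre of $\fX$ equals the positive loop space of $\fX$. We give a short proof which treats every perfect test ring directly and uses neither descent nor adic spaces. The required rational curves are written down explicitly, one for each edge of a Newton polygon.
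\end{abstract}

\maketitle

\section{Introduction}

Fix a perfect field $k$ of characteristic $p>0$ and an algebraic closure $\bar k$. Let $\caO$ be a complete discrete valuation ring with residue field $k$, uniformizer $\varpi$ and fraction field $F$. For a perfect $k$-algebra $R$ put $\bW(R)=R[\![\varpi]\!]$ if $F$ has characteristic $p$, and $\bW(R)=W(R)\otimes_{W(k)}\caO$ otherwise. An $\caO$-scheme $\fX$ with generic fibre $X$ defines two functors on perfect $k$-algebras, the positive loop space and the loop space:
\[
L^+\fX(R)=\fX(\bW(R)),\qquad LX(R)=X(\bW(R)[\varpi^{-1}]).
\]
For proper $\fX$ they agree on fields, by the valuative criterion. They need not agree on other rings, as $\fX=\bP^1$ shows. Ivanov \cite[Theorem 5.1]{Iva26} discovered that rational curves are the only obstruction. The purpose of this note is to give a simpler proof of his result.

\begin{introThm}[see Theorem \ref{thm:main} and Corollary \ref{cor:rep}]
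If $\fX$ is proper over $\caO$ and $\fX_{\bar k}$ receives no non-constant $\bar k$-morphism from $\bP^1_{\bar k}$, then $L^+\fX\to LX$ is an isomorphism. Consequently $LX$ is a perfect scheme.
\end{introThm}

\subsection*{Earlier work}
The proof in \cite{Iva26} has two parts. The first shows that $LX$ is an arc-sheaf, by Tannaka duality and two descent theorems for perfect complexes. This reduces the theorem to complete valuation rings $R$ of rank one. The second part uses the normality of $\bW(R)$ for such $R$, and studies the closure of the graph of a loop through the Fargues--Fontaine space, a perfectoid cover of it, and the classification of points of the disc. For equal characteristic, a variant of the second part based on Temkin's stable modification theorem is sketched in \cite[\S5]{Iva26}.

We replace both parts by one computation, valid for all $R$ and in both characteristics. Apart from basic facts on valuation rings, it is combined only with the definition of Fontaine's map $\theta$ and two general facts on proper morphisms, all stated in \S\ref{sec:prelim}. No result of \cite{Iva26} is used.

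Some of the ideas are borrowed. We follow \cite{Iva26} in contracting the closure of the graph; over a regular Noetherian base this is the classical argument with Abhyankar's lemma, see \cite[Proposition 6.2]{GLL15}. The idea of making a given point the centre of a disc over a larger Witt ring, expanding in powers of $p-[u]$ and then enlarging the radius is Kedlaya's \cite[\S\S5, 7]{Ked13}. He uses it to retract the Berkovich spectrum of $W(R)$ onto that of $R$, and our chain of curves is an algebraic counterpart of his path. Newton polygons of Witt vectors are also a basic tool in \cite{FF18}.

\medskip
\noindent\textbf{Outline of the proof.}
Let $\Gamma\to\Spec\bW(R)$ be the closure of the graph of a loop. Since $\bW(R)$ is integrally closed in $\bW(R)[\varpi^{-1}]$, the loop extends as soon as $\Gamma$ has finite fibres. Now $\Gamma$ is dominated by the blowup $B$ of an ideal $(f_0,\dots,f_r)$ containing a power of $\varpi$, so it is enough to connect the points of each fibre of $B$ by rational curves.

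The lowest term of the $\varpi$-expansion of $\bff=(f_0,\dots,f_r)$ gives a base point in the fibre over any $s\in\Spec R$. Any other point $b$ of this fibre is the centre of a valuation. After enlarging $R$, that valuation is supported on a divisor $\xi=\varpi-[\pi]=0$. We expand $\bff$ in powers of $\xi$. The vertices of the resulting Newton polygon give points of the fibre, the first being $b$ and the last the base point. The terms lying on an edge parametrize a rational curve joining its two vertices.

\subsection*{Statement of AI use}
The proof and the text of this note were produced by an AI model.

\section{Notation and preliminaries}\label{sec:prelim}

For a perfect $k$-algebra $R$, the ring $\bW(R)$ is $\varpi$-torsion-free and $\varpi$-adically complete (for us this includes separated), with $\bW(R)/\varpi=R$. Hence it is a domain if $R$ is. Let $[\,\cdot\,]\colon R\to\bW(R)$ be the multiplicative section. The elements of $\bW(R)$ correspond bijectively to series $\sum_{i\ge0}[a_i]\varpi^i$, and a map $R\to R'$ acts on the coefficients.

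Boldface letters such as $\ba$ denote $(r+1)$-tuples, and maps are applied to them entrywise. We write $\langle\ba\rangle$ for the point of $\bP^r$ with homogeneous coordinates $\ba$.

\subsection{Proper morphisms}
We use two standard facts. Neither needs a Noetherian hypothesis.
\begin{itemize}
\item[(P1)] Let $U$ be a quasi-compact open in an affine scheme $\Spec A$. Let $\Gamma\to\Spec A$ be proper and an isomorphism over $U$, with the preimage of $U$ dense in $\Gamma$. Then there is a finitely generated ideal $I\subseteq A$ with no zeros on $U$ whose blowup admits an $A$-morphism to $\Gamma$ \cite[Tag 081T]{Stacks}.
\item[(P2)] A proper morphism with finite fibres is finite \cite[Tag 02LS]{Stacks}.
\end{itemize}

\subsection{Valuation rings and their tilts}\label{sec:tilt}
Call an $\caO$-algebra $V$ a \emph{test ring} if it is a $\varpi$-adically complete valuation ring, of any rank, in which $\varpi\neq0$ and whose fraction field is algebraically closed.

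\begin{lm}\label{lm:test}
Let $O$ be a local $\caO$-algebra in which $\varpi$ is neither a unit nor nilpotent. Then there is a local homomorphism of $\caO$-algebras from $O$ to a test ring.
\end{lm}
\begin{proof}
Choose a prime $\mathfrak p\not\ni\varpi$, and a valuation ring $V_0$ of an algebraic closure of $\Frac(O/\mathfrak p)$ dominating $O/\mathfrak p$. Then $V_0/\bigcap_n\varpi^nV_0$ is a valuation ring in which $\varpi\neq0$. Its fraction field is algebraically closed, and its $\varpi$-adic topology comes from a rank one valuation. Completing such a field leaves it algebraically closed \cite[\S3.4.1]{BGR84}. So the $\varpi$-adic completion of $V_0$ is a test ring.
\end{proof}

The tilt of a test ring $V$ is the perfect $k$-algebra $V^\flat=\varprojlim_{a\mapsto a^p}V/\varpi$. We recall Fontaine's construction, see \cite[\S3.1]{BMS18}. Reduction modulo $\varpi$ is an isomorphism of multiplicative monoids $\varprojlim_{a\mapsto a^p}V\to V^\flat$. Its inverse, followed by projection to the initial term, is a multiplicative map $V^\flat\to V$, $c\mapsto c^\sharp$. Finally,
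\[
\theta\colon\bW(V^\flat)\to V,\qquad \sum_i[c_i]\varpi^i\mapsto\sum_i c_i^\sharp\varpi^i
\]
is a homomorphism of $\caO$-algebras. In mixed characteristic it is the $\caO$-linear extension of the usual map $W(V^\flat)\to V$. In equal characteristic $\sharp$ is a ring isomorphism and $\theta$ evaluates power series.

The map $\sharp$ is surjective, because $V$ contains $p$-th roots of all its elements. Choose $\pi\in V^\flat$ with $\pi^\sharp=\varpi$ and put $\xi=\varpi-[\pi]\neq0$. The following properties are well known, and we include the short proofs.

\begin{lm}\label{lm:tilt}
\begin{itemize}
\item[(i)] $V^\flat$ is a valuation ring with divisible value group, and $\sharp$ identifies its residue field with that of $V$.
\item[(ii)] $\theta$ induces an isomorphism $\bW(V^\flat)/\xi\cong V$. For any $m\ge0$, any element of $\bW(V^\flat)$ can be written as $\sum_{i=0}^m[c_i]\xi^i+\xi^{m+1}u$ with $c_i\in V^\flat$ and $u\in\bW(V^\flat)$.
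\item[(iii)] If $R$ is a perfect $k$-algebra, every $\caO$-algebra map $\phi\colon\bW(R)\to V$ equals $\theta\circ\bW(\rho)$ for some $k$-algebra map $\rho\colon R\to V^\flat$.
\end{itemize}
\end{lm}
\begin{proof}
(i) The monoid $\varprojlim V$ has no zero divisors. As $V$ is integrally closed, $c$ divides $c'$ if and only if $c^\sharp$ divides $c'^\sharp$. So $V^\flat$ is a valuation ring with the same value group as $V$, which is divisible. The map $c\mapsto c^\sharp\bmod\varpi$ is the projection $V^\flat\to V/\varpi$, a surjective ring homomorphism. It therefore identifies the residue fields.

(ii) Clearly $\theta$ is surjective and kills $\xi$. Let $y=[c]+\varpi y'\in\ker\theta$. Then $\varpi$ divides $c^\sharp$, so $c=\pi c'$ for some $c'$, and $y=-\xi[c']+\varpi y_1$ with $y_1=[c']+y'$. Since $V$ is $\varpi$-torsion-free, $y_1\in\ker\theta$. Iterating and using completeness, we get $y\in(\xi)$. As $\sharp$ is surjective, every element is congruent modulo $\xi$ to some $[c]$. The expansion follows by induction on $m$.

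(iii) Put $\rho(a)=(\phi([a^{1/p^n}])\bmod\varpi)_n$. This is a $k$-algebra map, and $\rho(a)^\sharp=\phi([a])$. So the two maps agree on all $[a]$, and hence everywhere by $\varpi$-adic continuity.
\end{proof}

\section{Fibres of blowups are connected by rational curves}

Let $R$ be a perfect $k$-algebra and $A=\bW(R)$. Let $\bff\in A^{r+1}$ generate an ideal containing a power of $\varpi$, and let $B$ be the blowup of this ideal. Thus $B\subseteq\bP^r_A$ is cut out by all homogeneous $H\in A[T_0,\dots,T_r]$ with $H(\bff)=0$. Over $A[\varpi^{-1}]$ it is the section $\langle\bff\rangle$. The Rees algebra is a subring of a polynomial ring over $A$, so $\varpi$ is a non-zero divisor on $B$.

Fix $s\in\Spec R\subseteq\Spec A$, and write $\bff=\sum_i[\ba_i]\varpi^i$ with $\ba_i\in R^{r+1}$. The image of $\bff$ over $\bW(k(s))$ is non-zero, since the ideal it generates contains a power of $\varpi$. So there is a least $m$ with $\ba_m(s)\neq0$. We put
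\[
\sigma=\langle\ba_m(s)\rangle\in\bP^r(k(s)).
\]

\begin{prop}\label{prop:chain}
For every point $b$ of the fibre $B_s$ there are an algebraically closed extension $\kappa$ of $k(b)$ and a sequence $b=b_0,b_1,\dots,b_l=\sigma$ of $\kappa$-points of $B_\kappa=B_s\otimes_{k(s)}\kappa$, such that any two consecutive ones are the images of $0$ and $\infty$ under a $\kappa$-morphism $\bP^1_\kappa\to B_\kappa$.
\end{prop}

\begin{proof}
\emph{Step 1: the expansion around $b$.}
By Lemma \ref{lm:test} there is a local map $\caO_{B,b}\to V$ to a test ring. Let $\kappa$ be its residue field, which is algebraically closed, and denote reduction to $\kappa$ by a bar. By Lemma \ref{lm:tilt}(iii), the map $A\to V$ factors as
\[
A\xrightarrow{\ \bW(\rho)\ }D:=\bW(V^\flat)\xrightarrow{\ \theta\ }V.
\]
Here $\overline{\rho(a)}=a(s)$ for $a\in R$. By Lemma \ref{lm:tilt}(ii), over $D$ we can write
\begin{equation}\label{eq:exp}
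\bff=[\bc_0]+[\bc_1]\xi+\dots+[\bc_m]\xi^m+\xi^{m+1}\bu,
\end{equation}
with $\bc_e\in(V^\flat)^{r+1}$ and $\bu\in D^{r+1}$.

Let $v$ be the additive valuation of $V^\flat$, with $v(0)=\infty$. For a tuple $\bc$, let $v(\bc)$ be the least valuation of an entry. If $\bc\neq0$, put $\spc(\bc)=\langle\overline{\bc/d}\rangle\in\bP^r(\kappa)$, where $d\in V^\flat$ is any element with $v(d)=v(\bc)$.

Apply $\theta$ to \eqref{eq:exp}. The image of $\bff$ over $V$ is $\bc_0^\sharp$, and it is non-zero because $\varpi\neq0$ in $V$. So our $V$-point of $B$ is $\langle\bc_0^\sharp\rangle$ over $\Frac V$. Its reduction is $b$, whence
\begin{equation}\label{eq:first}
\bc_0\neq0,\qquad \spc(\bc_0)=b.
\end{equation}
Next apply $D\to\bW(\kappa)$, which sends $\xi$ to $\varpi$. Uniqueness of $\varpi$-expansions gives $\bar\bc_e=\ba_e(s)$ for $e\le m$. Therefore
\begin{equation}\label{eq:last}
v(\bc_e)>0\ \text{ for }e<m,\qquad v(\bc_m)=0,\qquad\spc(\bc_m)=\sigma.
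\end{equation}

\emph{Step 2: the curve attached to a slope.}
For $\lambda\ge0$ in the value group, let $i(\lambda)$ and $j(\lambda)$ be the least and the greatest $e\in\{0,\dots,m\}$ at which $v(\bc_e)+e\lambda$ is minimal. For $\lambda>0$ we construct $h\colon\bP^1_\kappa\to B_\kappa$ with
\begin{equation}\label{eq:edge}
h(0)=\spc(\bc_{i(\lambda)}),\qquad h(\infty)=\spc(\bc_{j(\lambda)}).
\end{equation}
Choose $t,d\in V^\flat$ with $v(t)=\lambda$ and $v(d)=\min_e(v(\bc_e)+e\lambda)$. Then $d$ divides $t^m$, because $v(\bc_m)=0$. We substitute $\xi=[t]z$, that is, we pass to the ring $E=D[z]/([t]z-\xi)$. There \eqref{eq:exp} becomes
\[
\bff=[d]\,\bg,\qquad\text{where}\quad
\bg=\sum_{e=0}^m[\bc_et^e/d]\,z^e+[t^{m+1}/d]\,z^{m+1}\bu.
\]
The map $D\to V^\flat\to\kappa$ kills $\xi$, $[t]$ and $[t^{m+1}/d]$. So it extends to a map $E\to\kappa[z]$, which sends $\bg$ to
\[
\bar\bg=\sum_{e=i(\lambda)}^{j(\lambda)}\overline{\bc_et^e/d}\;z^e.
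\]
The lowest and highest coefficients are non-zero and represent the two points in \eqref{eq:edge}. Hence $\langle\bar\bg\rangle$ defines a morphism $h\colon\bP^1_\kappa\to\bP^r_\kappa$ satisfying \eqref{eq:edge}.

To see that $h$ lands in $B_\kappa$, note first that $[t]$ is a non-zero divisor in $E$. Indeed, suppose $[t]P=([t]z-\xi)Q$ in $D[z]$, that is, $\xi Q=[t](zQ-P)$. Since $[t]$ is non-zero in the domain $D/\xi=V$, we have $zQ-P=\xi Q'$ for some $Q'\in D[z]$. As $D$ is a domain, $Q=[t]Q'$, and so $P=([t]z-\xi)Q'$ vanishes in $E$. It follows that $[d]$, which divides $[t]^m$, is a non-zero divisor too. If now $H$ is homogeneous with $H(\bff)=0$, then $[d]^{\deg H}H(\bg)=0$ in $E$. Thus $H(\bg)=0$, and $H(\bar\bg)=0$ in $\kappa[z]$. So $h$ satisfies the equations of $B_\kappa$.

\emph{Step 3: the Newton polygon.}
It remains to follow the lower convex hull of the points $(e,v(\bc_e))$ from $e=m$ to $e=0$. We spell this out, since $v$ may have higher rank. By \eqref{eq:last}, $i(0)=m$. Suppose that $j=i(\mu)>0$ for some $\mu\ge0$, and put
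\[
\lambda=\min_{e<j}\frac{v(\bc_e)-v(\bc_j)}{j-e}.
\]
This is an element of the value group, as that group is divisible and $\bc_0\neq0$. We have $\lambda>\mu$, because $j$ is the least minimizer for $\mu$. For $e<j$ we have $v(\bc_e)+e\lambda\ge v(\bc_j)+j\lambda$, with equality at least once. For $e>j$ the same inequality holds for $\mu$, and so holds strictly for $\lambda$. Therefore $j(\lambda)=j$ and $i(\lambda)<j$.

Step 2 now joins $\spc(\bc_{i(\lambda)})$ to $\spc(\bc_j)$, and we repeat with $\lambda$ in place of $\mu$. After at most $m$ rounds we reach the index $0$. By \eqref{eq:first} and \eqref{eq:last}, the resulting chain joins $b$ to $\sigma$.
\end{proof}

\section{Loops extend when there are no rational curves}

We can now prove Ivanov's theorem.

\begin{thm}\label{thm:main}
Let $\fX$ be proper over $\caO$, and assume that there is no non-constant $\bar k$-morphism $\bP^1_{\bar k}\to\fX_{\bar k}$. Then for every perfect $k$-algebra $R$ the restriction map
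\[
\fX(\bW(R))\to\fX(\bW(R)[\varpi^{-1}])
\]
is bijective. That is, $L^+\fX\to LX$ is an isomorphism.
\end{thm}

We first check that the hypothesis passes to larger fields.

\begin{lm}\label{lm:fields}
Let $\fX$ be as in the theorem, and let $\kappa/k$ be an algebraically closed field. Then $h(0)=h(\infty)$ for every $\kappa$-morphism $h\colon\bP^1_\kappa\to\fX_\kappa$.
\end{lm}
\begin{proof}
Embed $\bar k$ in $\kappa$ over $k$. Then $h$ is defined over a finitely generated $\bar k$-subalgebra $C\subseteq\kappa$. The locus where $h(0),h(\infty)\in\fX(C)$ agree is a closed subscheme of $\Spec C$. By hypothesis it contains every $\bar k$-point. As $C$ is reduced, it is all of $\Spec C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $A=\bW(R)$ and $U=\Spec A[\varpi^{-1}]$. The map is injective because $\fX$ is separated and $U$ is schematically dense in $\Spec A$.

Let $x\colon U\to\fX$ be an $\caO$-morphism, and let $\Gamma\subseteq\fX_A$ be the schematic closure of its graph. Then $\Gamma\to\Spec A$ is proper and an isomorphism over $U$. Moreover $U$ is dense in $\Gamma$, and $\caO_\Gamma$ is $\varpi$-torsion-free. By (P1) there is an $A$-morphism $q\colon B\to\Gamma$, where $B$ is the blowup of a finitely generated ideal containing a power of $\varpi$. The image of $q$ is closed and contains $U$, so $q$ is surjective.

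Let $s\in\Spec R$. Proposition \ref{prop:chain} joins any $b\in B_s$ to $\sigma$ by a chain of rational curves in $B_\kappa$. By Lemma \ref{lm:fields}, the map $B_\kappa\to\Gamma_\kappa\subseteq\fX_\kappa$ takes the same value at the two ends of each curve. Hence $q(b)=q(\sigma)$. Since $\sigma$ does not depend on $b$ and $q$ is surjective, $\Gamma_s$ has at most one point.

By (P2), $\Gamma$ is therefore finite over $A$. So $\Gamma=\Spec A'$, where $A\subseteq A'\subseteq A[\varpi^{-1}]$ and $A'$ is integral over $A$. This forces $A'=A$, by an elementary argument which also occurs in \cite[\S4]{Iva26}. Namely, if $a/\varpi^n$ is integral over $A$, with $a\in A$ and $n\ge1$, then clearing denominators in a monic equation shows that $a$ is nilpotent in $A/\varpi=R$. As $R$ is reduced, $\varpi$ divides $a$, and we conclude by induction on $n$. Thus $\Spec A=\Gamma\to\fX$ extends $x$.
\end{proof}

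\begin{rem}
In equal characteristic, perfectness plays no role. Let $k$ be any field, $\caO=k[\![\varpi]\!]$, and $\fX$ as in Theorem \ref{thm:main}. Then $\fX(R[\![\varpi]\!])=\fX(R(\!(\varpi)\!))$ for every \emph{reduced} $k$-algebra $R$. The proof is the same, with power series rings for $\bW(\cdot)$, constants for $[\,\cdot\,]$, the ring $V$ itself for $V^\flat$, the identity for $\sharp$, and $\rho=\phi|_R$.
\end{rem}

\subsection{Representability}
For $\fX$ separated and of finite type over $\caO$, the functor $L^+\fX$ is known to be a perfect scheme. It is the limit of the perfected Greenberg transforms of $\fX$ along affine transition maps, see \cite{BGA} and \cite[Theorem 4.1]{Bha16}. Theorem \ref{thm:main} thus gives the consequences drawn in \cite{Iva26}.

\begin{cor}\label{cor:rep}
For $\fX$ as in Theorem \ref{thm:main}, the functor $LX$ is a perfect $k$-scheme, and $L^+\fX$ depends only on the generic fibre $X$, functorially in $X$. \qed
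\end{cor}

\end{document}
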